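# Coleman's conjecture in characteristic $p$ via curves on moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the analogues over global function fields of Coleman's conjecture on endomorphism rings, of the uniform isogeny conjecture and of the Frey–Mazur conjecture. They are proved for all abelian varieties of dimension at most 3 without isotrivial factor, and in every dimension for abelian varieties whose simple factors degenerate somewhere. The bounds concern the part prime to the characteristic $p$ and depend only on $p$, the dimension and the gonality. In particular, for large $d$ prime to $p$, every rational curve on the moduli space of $(1,d)$-polarized abelian surfaces in characteristic $p$ parametrizes surfaces with extra endomorphisms.

0. Introduction
1. Review
2. Heights
3. Slopes
4. Ramification
5. Moduli

A. Appendix

References

## 0. Introduction.

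Manolache and Schreyer [MS] parametrize the $(1,7)$-polarized abelian surfaces rationally over $\mathbb Q$. By Gritsenko [Gr] no such parametrization exists for type $(1,d)$ when $d$ is large. Much more is expected: over a fixed global field, abelian surfaces without extra endomorphisms should carry polarizations of only finitely many types $(1,d)$. This is the case $A\times A^\vee$ of a conjecture attributed to Coleman [BFGR], which predicts finitely many endomorphism rings in each dimension. Over number fields that conjecture is open, and it implies several other uniformity conjectures [Ré], [OSZ].

We treat global fields of characteristic $p$. Put $k=\overline{\mathbb F}_p$. Let $K$ be the function field of a curve over an algebraic extension of $\mathbb F_p$. Its *gonality* is that of the curve over $k$. Call an abelian variety $A/K$ **admissible** if every simple isogeny factor $B$ of $A_{\bar K}$ is of one of the following types:

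1. $B$ does not have potentially good reduction at every place;
2. $\dim B\le 3$, and $B$ is not isogenous to a variety defined over $k$;
3. $B$ is a supersingular elliptic curve.

(0.1) **Theorem.** *For every prime $p$ and all $g,\gamma\ge1$ there is an integer $c=c(p,g,\gamma)\geq 1$ with the following property. Let $K$ have gonality at most $\gamma$, and let $A,A'$ be admissible abelian varieties over $K$ of dimension at most $g$.*

*(a) The prime-to-$p$ parts of the discriminants of $\operatorname{End}_K(A)$ and $\operatorname{End}(A_{\bar K})$ divide $c$. After inverting $p$, these rings fall into finitely many isomorphism classes.*

*(b) If $A$ and $A'$ are isogenous over $K$, some $K$-isogeny between them has degree dividing $cp^a$ for some $a$.*

*(c) For every $n$ prime to $p$, the cokernel of $\operatorname{Hom}_K(A,A')\to\operatorname{Hom}_{\rm Gal}(A[n],A'[n])$ is killed by $c$. For primes $\ell\nmid pc$ the Galois module $A[\ell]$ is semisimple.*

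*(d) If $A[n]\cong A'[n]$ as Galois modules for one $n$ which is prime to $p$ and does not divide $c$, then $A$ and $A'$ are isogenous over $K$.*

(0.2) **Corollary.** *Let $d$ be prime to $p$ and larger than a constant depending on $p$ and $\gamma$. Then along every curve of gonality at most $\gamma$ in the moduli space of $(1,d)$-polarized abelian surfaces over $k$, the geometric generic surface has endomorphism ring larger than $\mathbb Z$.*

We assume nothing about $p$, the conductor, semistability, ordinarity or polarizations. The products $E\times E^{(p^a)}$ show that $p$ must be inverted. Constant ordinary elliptic curves show that some hypothesis on $A$ is needed; see also (5.2).

The earlier uniform results in characteristic $p$ that we know of concern elliptic curves or a fixed one-parameter family. For isogenies of elliptic curves see Poonen [Po] and Griffon–Pazuki [GP]. Sajadi [Sa] proves a theorem of type (d) for semistable elliptic curves, with a bound depending on the genus. One-parameter families are studied by Ambrosi [Am], following Cadoret–Tamagawa [CT]. With a constant depending on $A$ and $A'$, part (c) goes back to Zarhin [Za2]. Over complex function fields, Bakker–Tsimerman [BT] prove the Frey–Mazur conjecture for elliptic curves, and Looper–Yap [LY] prove uniform boundedness of torsion.

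Section 1 recalls standard material. Each later section contributes one step.

In section 2 we bound the smallest height in an isogeny class by the genus and the number of singular fibres. Lowering heights by infinitesimal subgroups is a technique of Rössler [Rö] and Yuan [Yu].

In section 3 we use Frobenius slopes to establish two properties of the monodromy of an admissible variety.

Section 4 is the main step. We take a sequence of curves on the Siegel moduli space, their Zariski closure, and the limit of their monodromy groups at one prime $\ell$. In the part of the monodromy that is lost in the limit, the ramification is negligible compared with the height. Playing such an estimate against a height inequality is the strategy of Nadel [Na] and, in different forms, of [BT] and [LY]. Our count of sections is of the kind used by Brunebarbe [Br]. That one prime $\ell$ controls endomorphisms in a one-parameter family is observed in [OSZ, Appendix].

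In section 5 these three steps give the bound on discriminants. The Appendix deduces the rest of (0.1), along the lines of Zarhin and Rémond.

Two points remain open.

1. The constant $c$ is not effective, and we do not know whether it has to depend on $p$.
2. Among simple varieties of dimension at least 4 with potentially good reduction everywhere, we do not know exactly which can be allowed.

**Notation.** $K^s$ is a separable closure of $K$, and $A^\vee$ is the dual of $A$. We put $\operatorname{End}^0=\operatorname{End}\otimes\mathbb Q$. Outside the Appendix, $\ell\ne p$ is a fixed odd prime, and we fix an isomorphism $\mathbb Z_\ell(1)\cong\mathbb Z_\ell$ over $k$. A bar on a vector space or an algebra denotes extension of scalars to $\overline{\mathbb Q}_\ell$. Finally $\Gamma(m)$ is the group of $\ell$-adic integral matrices congruent to $1$ modulo $\ell^m$.

## 1. Review.

(1.1) Discriminants are taken for the nondegenerate integral form $\operatorname{Tr}(xy\mid V_\ell A)$. Let $\Delta(A)$ be the prime-to-$p$ part of the absolute value of the discriminant of $\operatorname{End}(A_{K^s})$. Isogenies of $p$-power degree do not change it. It divides $\Delta(A\times B)$, because $\operatorname{End}(A)$ is an orthogonal summand of $\operatorname{End}(A\times B)$. It equals $1$ if $A$ is supersingular.

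(1.2) The group $\Gamma(1)$ is pro-$\ell$ and torsion free, and each of its elements is the exponential of its logarithm. Hence a closed subgroup has connected Zariski closure, and has the same invariants and stable subspaces as its Lie algebra in every algebraic representation. We also use the following theorems.

* If $A[\ell]$ is rational over $K$, then $A$ is semistable [SGA7, IX.4.7], and all its endomorphisms are defined over $K$ [Si].
* The geometric monodromy group of an abelian scheme over a smooth $k$-variety has semisimple Lie algebra [De, 1.3.9, 3.4.1].
* Over a finitely generated field of characteristic $p$, the Galois module $V_\ell A$ is semisimple with commutant $\operatorname{End}(A)\otimes\mathbb Q_\ell$. This is the theorem of Zarhin and Mori, see [Za1], [MB, XII].
* The variety $(A\times A^\vee)^4$ has a principal polarization (Zarhin, see [MB, IX]).

(1.3) Let $\mathcal M_m$ be the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with symplectic level $\ell^m$ structure. The group $\mathrm{Sp}=\mathrm{Sp}_{2g}(\mathbb Z_\ell)$ acts on this tower.

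By [FC, IV.6.7, V.2, V.5.8], $\mathcal M_1$ has a smooth projective equivariant compactification $\overline{\mathcal M}_1$ with normal crossings boundary $\partial=\sum\partial_a$, over which the universal family extends to a semiabelian scheme. The Hodge line bundle $\lambda$ is nef, and it is big on every subvariety that meets $\mathcal M_1$. We blow up the boundary strata in order of dimension. Then the $\partial_a$ are smooth, and distinct components in one orbit are disjoint.

Let $\overline{\mathcal M}_\infty$ be the limit of the normalizations of $\overline{\mathcal M}_1$ in the $\mathcal M_m$. For a point $z$ of this scheme let $I_z\subset\mathrm{Sp}$ be its inertia group. It maps onto the inertia group at each finite level.

The tower is tame over $\overline{\mathcal M}_1$. So $I_z\cap\Gamma(1)$ is topologically generated by the commuting local monodromies $t_a$ around the components $\partial_a$ that contain the image of $z$. The $t_a$ are central in $I_z$, because $I_z$ preserves each of these components and fixes the roots of unity.

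Put $\kappa=|\mathrm{Sp}_{2g}(\mathbb Z/\ell)|$, and for $T\ge0$ put
$$\Sigma_T(z)=\Big\{\tau\in I_z\ :\ \tau^\kappa=\prod t_a^{n_a}\text{ with integers }0\le n_a\le\kappa T\Big\}.$$
This set contains all elements of finite order of $I_z$, and it depends equivariantly on $z$. It is **finite**: since $I_z\cap\Gamma(1)$ is central and torsion free, $\tau$ is determined by $\tau^\kappa$ and by $\tau \bmod \ell$.

## 2. Heights.

(2.1) Let $C$ be a smooth projective curve over $k$ with Frobenius $F$. Let $A$ be a semistable abelian variety of dimension $g$ over $k(C)$, with semiabelian model $\mathcal A$ and set $S$ of places of bad reduction. Put
$$\omega=(\operatorname{Lie}\mathcal A)^*,\qquad h(A)=\deg\omega,\qquad \chi=\max(0,\,2g(C)-2+|S|).$$
One has $h(A)=h(A^\vee)\ge0$ by [MB, IX, XI], and isogenies of degree prime to $p$ preserve $h$. Call $A$ *minimal* if it has the smallest height in its isogeny class over $k(C)$. Every $A$ has an isogeny of $p$-power degree to a minimal variety.

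A subbundle $\mathfrak q\subset\operatorname{Lie}\mathcal A$ that is stable under the $p$-th power map defines a subgroup scheme $\mathcal Q$ of height one. There is an exact sequence [Ek, §3]
$$0\to\mathfrak q\to\operatorname{Lie}\mathcal A\to\operatorname{Lie}(\mathcal A/\mathcal Q)\to F^*\mathfrak q\to0. \tag{2.1.1}$$
So dividing by $\mathcal Q$ lowers the height by $(p-1)\deg\mathfrak q$.

If $E$ is a semistable bundle of rank at most $g$, the slopes of $F^*E$ differ from $p\mu(E)$ by at most $(g-1)\chi$, see [SB].

(2.2) **Proposition.** *If $A$ is minimal, then $h(A)\le g^2p^g\chi$.*

*Proof.* First we show $\mu_{\max}(\operatorname{Lie}\mathcal A^\vee)\le(g-1)\chi$. Otherwise the maximal destabilizing subbundle $\mathfrak q$ has positive degree and satisfies $\mu_{\min}(F^*\mathfrak q)>\mu(\mathfrak q)$. Then the $p$-th power map vanishes on $\mathfrak q$, and (2.1.1) gives an isogenous variety of smaller height.

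The de Rham cohomology extends to a bundle $H$ on $C$ with a connection $\nabla:H\to H\otimes\Omega_C(\log S)$ and an exact sequence [KT, §§4–5]
$$0\to\omega\to H\to\operatorname{Lie}\mathcal A^\vee\to0 .$$
Let $\omega_1\subset\dots\subset\omega_s=\omega$ be the Harder–Narasimhan filtration, with slopes $\mu_1>\dots>\mu_s$. Put $\mu_j^+=\max(\mu_j,0)$ and $\mu_{s+1}^+=0$. It suffices to prove
$$\mu_j\le p\mu_{j+1}^++g\chi\qquad\text{for all }j,$$
because then $\mu_1\le gp^g\chi$.

Suppose this fails for $j$. Comparing slopes, we see that the two linear maps
$$\omega_j\xrightarrow{\ \nabla\ }(H/\omega_j)\otimes\Omega_C(\log S),\qquad \omega_j\xrightarrow{\ \mathsf V\ }F^*(\omega/\omega_j)$$
vanish, where $\mathsf V$ is the Verschiebung. The Frobenius $\mathsf F$ kills $F^*\omega$.

Let $\mathbb D$ be the Dieudonné crystal of $A$, evaluated on a Cohen ring of $k(C)$. Let $\mathbb D'\subset\mathbb D$ be the preimage of the generic fibre of $\omega_j$. It is stable under $\nabla$, $\mathsf F$ and $\mathsf V$. Over $k(C)$ the crystalline Dieudonné functor is an equivalence [dJ1, Main Theorem 1]. Hence $\mathbb D'$ is the crystal of an abelian variety $A'$ over $k(C)$, and the map $p:\mathbb D\to\mathbb D'$ comes from an isogeny $\psi:A'\to A$.

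Since $\mathsf F$ maps $\mathbb D'$ into $p\mathbb D$, the isogeny $\psi$ divides the Frobenius of $A'$. So it is the quotient defined by a subbundle $\mathfrak q\subset\operatorname{Lie}\mathcal A'$. By construction the kernel of $\psi^*$ on $\omega$ is $\omega_j$. By (2.1.1) this kernel is $F^*\mathfrak q^*$. As $\deg\omega_j>0$, we get $\deg\mathfrak q<0$ and $h(A')<h(A)$, a contradiction. ∎

## 3. Slopes.

(3.1) Let $\mathcal A$ be an abelian scheme over a smooth connected quasi-projective variety $Y$ over a finite field, and put $V=V_\ell\mathcal A$. Let $Y^0\subset Y$ be the open set where the Newton polygon of $\mathcal A$ is the generic one. A valuation of $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$ over $p$ attaches slopes to the Frobenius eigenvalues at closed points. We normalize so that the slopes of $V$ lie in $[0,1]$.

(3.2) **Lemma.** *Let $\mathcal E$ be a direct summand of $\bar V$ or of $\operatorname{End}\bar V$.*

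*(a) For each valuation, $\mathcal E$ has the same slopes at all closed points of $Y^0$. We call them generic. At any closed point the slopes lie between the smallest and the largest generic slope.*

*(b) If $\mathcal E\subset\operatorname{End}\bar V$ and its generic slopes vanish for every valuation, then $\mathcal E$ has finite monodromy.*

*Proof.* By Drinfeld–Kedlaya [DK, 1.3.2, Theorem 1.3.3], the sum of the slopes is constant on $Y$, and there is a sequence of slopes that majorizes the sequences at all closed points. It is attained on a nonempty set which meets every curve in an open subset.

Apply this to $\mathcal E$ and to a complement $\mathcal E'$. On a suitable irreducible curve we find a point of $Y^0$ where both maximal sequences are attained. The sum of the squares of the slopes of $\mathcal E\oplus\mathcal E'$ is constant on $Y^0$. By strict convexity both maximal sequences are attained on all of $Y^0$. This proves (a).

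In (b) the Frobenius eigenvalues are quotients of Weil numbers of equal weight, and by (a) they are units above $p$. So they are roots of unity, of bounded degree and hence of bounded order. Chebotarev's theorem and semisimplicity give the claim. ∎

(3.3) **Proposition.** *Let $A$ be admissible over the function field $K$ of a curve over $k$. Let $\mathfrak u$ be the Lie algebra of the Galois image on $V=V_\ell A$. Then:*

*(R) $\operatorname{End}(V)^{\mathfrak u}=\operatorname{End}^0(A_{K^s})\otimes\mathbb Q_\ell$;*

*(S) on each irreducible summand of $\bar V$, the image of $\bar{\mathfrak u}$ is simple or zero.*

*Proof.* Extend $K$ and descend $A$ to an affine curve $Y$ over a finite field $\mathbb F_q$ over which $A[\ell]$ is constant. By (1.2) the arithmetic monodromy group is connected, and its Lie algebra is the sum of $\mathfrak u$ and a centre. So an arithmetically irreducible summand $W\subset\bar V$ remains irreducible under $\mathfrak u$.

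Such a $W$ belongs to a simple factor $B$ and to an embedding of the centre $L$ of $\operatorname{End}^0(B)$. Its rank $r$ satisfies
$$2\dim B=r\,m\,[L:\mathbb Q],\qquad m^2=[\operatorname{End}^0(B):L].$$
If $r=1$, the geometric monodromy of $B$ is trivial, and by Zarhin–Mori $B$ is isogenous to a constant variety. So $r=1$ occurs only for type 3.

Suppose $B$ has type 1, and let $\nu$ be the logarithm of the monodromy at a place of bad reduction. Then $\nu^2=0$. Moreover $\nu W\ne0$, because the rational character group of the toric part is a nonzero $L$-vector space.

*Proof of (S) for type 1.* Since $\nu^2=0$, the operator $\nu$ on $W$ lies in a single simple factor of the image of $\bar{\mathfrak u}$. Write $W=W_1\otimes W_2$, where this factor acts on $W_1$ and the others act on $W_2$. Fix a valuation, and let $s_j$ be the largest generic slope of the self-dual sheaf $\operatorname{End}W_j$. Then $s_1+s_2$ is the difference of the extreme generic slopes of $W$, so $s_1+s_2\le1$.

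Deligne's integrality argument shows $s_1\ge1$, as follows. Normalize $v(q)=1$ and use the geometric Frobenius. The Euler product of $L(Y,\operatorname{End}W_1,t)$ has no zero with $v(t)>s_1$. The eigenvalues on $H^0$ and $H^2_c$ have valuation at least $-s_1$, so the same holds on $H^1_c$. The inertia invariants at infinity, taken modulo $H^0$, embed in $H^1_c$. They contain $\nu$, which has slope $-1$. So $s_1\geq 1$.

Thus $s_2=0$ for every valuation. By (3.2) the sheaf $\operatorname{End}W_2$ has finite monodromy, and $W_2$ has rank one.

*Proof of (S) for type 2.* Only $r=4$ and $r=6$ need attention. In both cases $L=\mathbb Q$ and $W$ is symplectic. A tensor product of two irreducible representations of rank 2 is orthogonal. So we have only to exclude $\mathfrak{sl}_2\oplus\mathfrak{so}_3$ acting on $W_1\otimes W_2$.

The generic slopes would be $\frac12\pm a+\{-b,0,b\}$ with $a,b\geq0$. If $a,b>0$, the smallest slope is simple. Then $B$ has $p$-rank one and no slope strictly between $0$ and $\frac12$, although $\frac12-a$ is such a slope. So $ab=0$. The Newton polygon of $B$ shows which of $a,b$ vanishes, so the answer is the same for all valuations. By (3.2) one of the sheaves $\operatorname{End}W_j$ has finite monodromy, a contradiction.

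*Proof of (R).* Suppose that two summands $W,W'$ are isomorphic under $\mathfrak u$. Then $W'=W\otimes\psi$ for a character $\psi$ of $\operatorname{Gal}(k/\mathbb F_q)$. By connectedness and Zarhin–Mori it suffices to show that $\psi$ has finite order.

If one of the two summands has type 1, then $\nu W$ and $\nu W'$ are nonzero subspaces of the Tate module of a torus. A power of Frobenius acts on both by the same scalar, so $\psi$ has finite order.

Otherwise we compare generic slopes. If $L$ is totally real, then $W\cong W^*(1)$, and the slopes of $W$ are symmetric about $\frac12$. If not, then $L$ is imaginary quadratic and $r=\dim B\in\{2,3\}$. The slopes are again symmetric if $p$ does not split in $L$.

If $p$ splits, the slopes are those of a $p$-divisible group of height $r$. They are not all equal, since otherwise this would hold for every valuation and $\operatorname{End}W$ would have finite monodromy. So they are symmetric, or they are one of
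$$(0,0,1),\quad(0,1,1),\quad(0,\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12,1).$$
The same applies to $W'$. Two such sequences which differ by a translation are equal. Hence the summand $\psi$ of $\operatorname{End}\bar V$ has slope zero for every valuation, and (3.2) applies. ∎

## 4. Ramification.

(4.1) Let $K=k(t)$, and let $P_1,P_2,\dots$ be principally polarized abelian varieties of dimension $g$ over $K$. Let $C_i$ be the smooth projective curve with function field $K_i=K(P_i[\ell])$. Put
$$h_i=h(P_i\otimes K_i)=\deg(\lambda|_{C_i}),$$
and assume $h_i>0$. Fix a nonprincipal ultrafilter on the indices. The phrase "almost all $i$", limits, and the symbol $o(h_i)$ refer to this ultrafilter.

A symplectic basis of $T_\ell P_i$ gives a point $\xi_i\in\mathcal M_\infty(K^s)$ and a Galois image $U_i\subset\mathrm{Sp}$. There is a smallest closed subset of $\mathcal M_1$ containing the image of $\xi_i$ for almost all $i$, and it is irreducible. Remove its singular points and its intersections with its other $\mathrm{Sp}$-translates, and call the result $X^\circ$.

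Let $X^\circ_\infty\subset\mathcal M_\infty$ be a connected component of the preimage of $X^\circ$. Let $G\subset\mathrm{Sp}$ be its stabilizer, and put $G(m)=G\cap\Gamma(m)$. Then $G(1)$ is the geometric monodromy group of $X^\circ$, so $\mathfrak g=\operatorname{Lie}G$ is semisimple.

After a change of bases, $\xi_i\in X^\circ_\infty$ for almost all $i$. Then $U_i\subset G$, because $X^\circ_\infty$ is defined over $k$.

Let $X=X_1$ be the normalization of the closure of $X^\circ$ in $\overline{\mathcal M}_1$. Let $X_m\to X$ be its normalization at level $m$, a Galois cover with group $G(1)/G(m)$, and put $X_\infty=\varprojlim X_m$. Any given proper closed subset of $X_m$ misses $\xi_i$ for almost all $i$.

(4.2) For fixed $m$ the group $U_iG(m)$ is the same for almost all $i$; call it $U^{(m)}$. Put $U=\bigcap_m U^{(m)}$, so that $U^{(m)}=UG(m)$. We replace $G$ by its open subgroup $UG(1)$.

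Let $\mathfrak n$ be **the largest ideal of $\mathfrak g$ contained in $\operatorname{Lie}U$**. It is stable under $G$. Put
$$N=\ker\big(G\to\operatorname{Aut}(\mathfrak g/\mathfrak n)\big).$$
This is a closed normal subgroup with Lie algebra $\mathfrak n$.

(4.3) **Lemma.** *Let $\tau\in G\setminus N$. The Haar measure of $\{\sigma\in G(1):\sigma\tau\sigma^{-1}\in U^{(m)}\}$ tends to zero as $m\to\infty$.*

*Proof.* Otherwise $\sigma\tau\sigma^{-1}\in U$ on a set of positive measure. Since $U$ is an analytic submanifold, this then holds on a nonempty open set. Differentiation gives
$$\operatorname{Ad}\sigma\,\big((\operatorname{Ad}\tau-1)\mathfrak g\big)\subset\operatorname{Lie}U$$
for all $\sigma$ in a coset of some $G(m)$. These subspaces span an ideal, which must lie in $\mathfrak n$. So $\tau\in N$, a contradiction. ∎

(4.4) Let $y$ be a place of $K^s$ over a point $x\in C_i$. Let $I_y\subset U_i$ be the image of its inertia group over $K$, and let $R_y$ be the image of the wild inertia, a finite $p$-group. For $\tau\in R_y$ put $\iota_x(\tau)=\operatorname{ord}_x(\tau^*\varpi-\varpi)$, where $\varpi$ is a local parameter of $C_i$ at $x$.

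Call $x$ **bad** if $I_y\not\subset N$. In that case let $a(x)$ be the maximum of $1$ and of the numbers $\iota_x(\tau)$ with $\tau\in R_y\setminus N$. These notions do not depend on the choice of $y$.

(4.5) **Theorem.** $\displaystyle\sum_{x\in C_i\ \rm bad}a(x)=o(h_i).$

*Proof.* For a closed subscheme $Z\subset X_m$, let $v_y(Z)\in[0,\infty]$ be the valuation at $y$ of its ideal, pulled back by $\xi_i$. We normalize by $v_y(K_i^\times)=\mathbb Z$, and write $v_x$ when $m=1$. Then
$$v_y(Z\cap Z')=\min(v_y(Z),v_y(Z')),\qquad v_y(Z\cup Z')\le v_y(Z)+v_y(Z').$$
If the support of $Z$ lies in $Z'$, then $v_y(Z)\le c\,v_y(Z')$, with $c$ independent of $i$ and $y$.

*Step 1. Two kinds of points.* Since $\lambda$ is big on $X$, we have $\sum_xv_x(\partial)\le c_0h_i$ for a constant $c_0$ and almost all $i$. So at most $c_0h_i/T$ points satisfy $v_x(\partial)>T$. It therefore suffices to prove $\sum_{x\in S_i}w(x)=o(h_i)$ in two cases.

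* (I) $S_i$ is the set of bad points with $v_x(\partial)\le T$, for a fixed $T$, and $w=1$.
* (II) $S_i$ is the set of bad points with $a(x)>1$, and $w=a$. Here we put $T=0$.

For $z\in X_\infty$ write $\Sigma(z)$ for $G\cap\Sigma_T(z')$, where $z'$ is the image of $z$ in $\overline{\mathcal M}_\infty$.

To each place $y$ over $x\in S_i$ we attach an element $\tau_y\in I_y\setminus N$. In case (II) we take $\tau_y\in R_y\setminus N$ with $\iota_x(\tau_y)=w(x)$.

In case (I), the group $I_y\cap\Gamma(1)$ is generated by the central element $u=\prod t_a^{v_x(\partial_a)}$. Multiplying coset representatives by powers of $u$, we see that $I_y$ is topologically generated by elements $\tau$ with $\tau^\kappa\in\{1,u,\dots,u^\kappa\}$. So we can choose $\tau_y\in\Sigma(z_y)$, where $z_y\in X_\infty$ is the centre of $y$.

*Step 2. Where the points concentrate.* For a closed subset $Z\subset X$ put
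$$\Phi(Z)=\lim_i\frac1{h_i}\sum_{x\in S_i}\min(w(x),v_x(Z))\ \in[0,\infty].$$
Suppose $\Phi(X)>0$, and choose $Z$ minimal with $\Phi(Z)>0$. It is irreducible, since $\Phi$ is subadditive. Put $b(x)=\min(w(x),v_x(Z))$.

Given a closed subset $Z'\subsetneq Z$ and $0<\eta<1$, call $x\in S_i$ *typical* if $v_x(Z')<\eta\, b(x)$. The other points satisfy $b(x)\le\eta^{-1}\min(w(x),v_x(Z'))$, and $\Phi(Z')=0$. So for every choice of $Z'$ and $\eta$,
$$\Phi(Z)=\lim_i\frac1{h_i}\sum_{x\ \rm typical}b(x). \tag{4.5.1}$$

*Step 3. Typical points are close to few components.* The group $G(1)$ permutes transitively the irreducible components $Y$ of the preimage of $Z$ in $X_m$. Call $Y$ *marked* if $\Sigma(z)\setminus N$ meets $U^{(m)}$, where $z\in X_\infty$ lies over the generic point of $Y$. This does not depend on $z$. Since $\Sigma(z)$ is finite, (4.3) shows that the proportion $\theta_m$ of marked components tends to zero.

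We claim that for each $m$, and each sufficiently large $Z'\subsetneq Z$, there is a constant $c$ with the following property. For small $\eta$, almost all $i$, every typical $x$ and every $y$ over $x$,
$$v_y(Y)\le c\,\eta\, b(x)\qquad\text{for all unmarked }Y. \tag{4.5.2}$$

In case (I), take $Z'$ so large that two things are constant along the image of $Z\setminus Z'$ in $\overline{\mathcal M}_1$: the inertia group in $\mathrm{Sp}_{2g}(\mathbb Z/\ell)$, and the set of boundary components through a point. A typical $x$ has its centre in $Z\setminus Z'$.

If $v_y(Y)>0$, then by going down $z_y$ is a specialization of a point $z$ over the generic point of $Y$. The images of $z$ and $z_y$ in $\overline{\mathcal M}_\infty$ have the same elements $t_a$ and the same inertia group. So $\tau_y\in\Sigma(z)$. As $\tau_y\in U_i\subset U^{(m)}$, the component $Y$ is marked.

In case (II), let $F_\tau\subset X_m$ be the fixed scheme of $\tau\in G/G(m)$. Take $Z'$ to contain the image of $Y\cap F_\tau$ whenever $Y\not\subset F_\tau$.

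The curve with function field $K(P_i[\ell^m])$ maps equivariantly to $X_m$, and it is a Galois cover of $C_i$ of $\ell$-power degree. Among the lifts of $\tau_y \bmod \ell$ to its inertia group, only $\tau_y$ is wild. By [Se, IV, Proposition 3], the ramification number of $\tau_y$ on this curve is therefore at least $\iota_x(\tau_y)$. Hence
$$v_y(F_{\tau_y})\ge b(x)/[G(1):G(m)].$$
If $Y\not\subset F_{\tau_y}$, then $\min(v_y(Y),v_y(F_{\tau_y}))\le c\,v_x(Z')$. For small $\eta$ this gives (4.5.2).

If $Y\subset F_{\tau_y}$, then $\tau_y$ lies at level $m$ in the inertia group of the generic point of $Y$. So it is congruent modulo $G(m)$ to an element $\tau$ of $p$-power order in the inertia group, taken in $G$, of a point $z$ above. Thus $\tau\in\Sigma(z)\cap U^{(m)}$. If $\tau$ were in $N$, then $\tau_y$ would act trivially modulo $\ell$ on a lattice in $\mathfrak g/\mathfrak n$. Having finite order, it would lie in $N$. So $\tau\notin N$, and $Y$ is marked. This proves the claim.

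If $Z=X$, the only component is $Y=X_m$. It has $v_y(Y)=\infty$ and is unmarked for large $m$. Then there are no typical points, contrary to (4.5.1). So $Z\ne X$.

*Step 4. The marked components are small.* By [dJ2, Theorem 4.1] there is a smooth projective alteration $X'\to X$, of degree $\delta$ say, with two properties. The subscheme $Z$ pulls back to a divisor $E=\sum e_\alpha E_\alpha$, and the union of $E$ with the preimage of $\partial$ has strict normal crossings.

Let $\pi:X'_m\to X'$ be the normalization in a compositum of $k(X')$ and $k(X_m)$. It is a tame Galois cover, whose group has index at most $\delta$ in $G(1)/G(m)$. By Abhyankar's lemma the irreducible components of each $\pi^*E_\alpha$ are disjoint.

Suppose $E_\alpha$ dominates $Z$. Let $E'_\alpha$ be the part of $\pi^*E_\alpha$ whose components map onto marked components. It is open and closed in $\pi^*E_\alpha$, hence Cartier, and it makes up a proportion at most $\delta\theta_m$ of $\pi^*E_\alpha$. Moreover
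$$\mathcal O(E'_\alpha)|_{E'_\alpha}=\pi^*\mathcal O(E_\alpha)|_{E'_\alpha}.$$

Choose $H$ very ample on $X'$ with $H-\lambda$ and all $H+E_\alpha$ globally generated. Fix an integer $M'\geq1$, and put $d=\dim X$. For $0\le j<sM'$, the restriction of $s\lambda-jE'_\alpha$ to $E'_\alpha$ embeds in the restriction of $s(1+M')H$. The restriction sequences give
$$h^0\big(X'_m,\ s\lambda-sM'E'_\alpha\big)\ \ge\ \frac{s^d\deg\pi}{d!}\Big(\lambda^d-dM'(1+M')^{d-1}\,\delta\theta_m\,H^{d-1}\!\cdot E_\alpha\Big)-o(s^d),$$
where the intersection numbers are taken on $X'$. So $\lambda-M'E'_\alpha$ is big for large $m$.

Put $E'=\sum e_\alpha E'_\alpha$, summed over the $E_\alpha$ that dominate $Z$. Given $M$, averaging over $\alpha$ shows that $\lambda-ME'$ is big for some $m$. Fix this $m$.

*Step 5. Conclusion.* Choose $Z'$ as in Step 3, large enough to contain the images of the $E_\alpha$ that do not dominate $Z$. Lift $\xi_i$ to $X'_m$. This gives a smooth projective curve $C'$ with a map to $X'_m$ and a finite map to $C_i$, of degree $n'$ say. For almost all $i$ it is not contained in the support of a fixed effective multiple of $\lambda-ME'$. So
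$$\deg(E'|_{C'})\le n'h_i/M.$$

The effective divisor $\pi^*E-E'$ maps into the union of the unmarked components and the preimage of $Z'$. By (4.5.2), for small $\eta$ its normalized valuation is at most $b(x)/2$ at every point of $C'$ over a typical $x$. The normalized valuation of $\pi^*E$ there is $v_x(Z)\ge b(x)$. Therefore
$$\deg(E'|_{C'})\ \ge\ \frac{n'}2\sum_{x\ \rm typical}b(x).$$
By (4.5.1) we get $\Phi(Z)\le2/M$. Since $M$ was arbitrary, this contradicts $\Phi(Z)>0$. ∎

## 5. Moduli.

(5.1) **Theorem.** *For admissible $A/K$, the number $\Delta(A)$ is bounded in terms of $p$, $\dim A$ and the gonality of $K$.*

*Proof.* We may take $k$ as constant field. A map of minimal degree to $\mathbb P^1$ is separable, because Frobenius twists preserve the gonality. Weil restriction along this map preserves admissibility. By (1.1) we may therefore assume $K=k(t)$.

Let $r(A)$ be the number of Galois orbits of isogeny classes of simple factors of $A_{K^s}$. We use induction on $r$, for all dimensions at once; the case $r=0$ is trivial. Suppose that $A_i$ is a sequence of admissible varieties of bounded dimension with $r(A_i)=r$ and $\Delta(A_i)\to\infty$.

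Put $K_i=K(A_i[\ell])$, an extension of bounded degree. Let $A_i^{\min}$ be a minimal variety over $K_i$, related to $A_i\otimes K_i$ by an isogeny of $p$-power degree. Put
$$P_i=\operatorname{Res}_{K_i/K}\big((A_i^{\min}\times A_i^{\min\vee})^4\big).$$
This variety is admissible and principally polarized, and $A_i$ is one of its isogeny factors over $K$. We have
$$K(P_i[\ell])=K_i,\qquad r(P_i)=r,\qquad \Delta(A_i)\mid\Delta(P_i),\qquad h_i=8[K_i:K]\,h(A_i^{\min}).$$
We may assume that $\dim P_i$ is constant. If $h_i=0$, then $P_i\otimes K_i$ is constant, hence supersingular, and $\Delta(P_i)=1$. So we may assume $h_i>0$ and use the notation of section 4.

Identify each $V_\ell P_i$ with one space $V$ by the chosen bases. Put $U_i(1)=U_i\cap\Gamma(1)$ and $\mathfrak u_i=\operatorname{Lie}U_i$. Let $D_i=\operatorname{End}^0(P_i\otimes K_i)$, and let $D\subset D_i$ be the endomorphism algebra of the universal family over $X^\circ$.

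*For almost all $i$, the ideal $\mathfrak n$ commutes with $D_i$.* Consider $\operatorname{End}(V)/\operatorname{End}(V)^{\mathfrak n}$ with its natural lattice. It has no nonzero $\mathfrak n$-invariants, since $\mathfrak n$ is semisimple. If $D_i$ had nonzero image in it for almost all $i$, then $U_i(1)$ would fix a primitive lattice vector $\varphi_i$. The limit of the $\varphi_i$ would be a nonzero vector fixed by $U\cap G(1)$, hence killed by $\mathfrak n$. This is impossible.

Now consider the ideal $\mathfrak n_i=\mathfrak n\cap\mathfrak u_i$ of $\mathfrak u_i$.

*Case 1: $\mathfrak n_i=0$ for almost all $i$.* Then $N\cap U_i$ is a finite normal subgroup of $U_i$. It meets $U_i(1)$ trivially, so it commutes with $U_i(1)$. Let $H_i$ be the subgroup generated by all the groups $N\cap I_y$. It is normal in $U_i$. Let $K_i^0=k(C_i^0)\subset K_i$ be the fixed field of $H_i\times U_i(1)$.

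The cover $C_i^0\to\mathbb P^1$ is ramified only under bad points $x$. By [Se, IV, Propositions 3 and 4], the exponent of its different there is at most $\kappa\, a(x)$. Every point of bad reduction of $A_i\otimes K_i$ is bad in the sense of (4.4), because its inertia group is infinite. Let $S_i^0\subset C_i^0$ be the image of the points of bad reduction. Then (4.5) gives
$$\max\big(0,\ 2g(C_i^0)-2+|S_i^0|\big)=o(h_i). \tag{5.1.1}$$

We show next that $H_i$ acts on $V_\ell A_i$ through $\operatorname{End}^0(A_i\otimes K_i)$. By (R), an element $\tau\in N\cap I_y$ acts through $\operatorname{End}^0(A_i\otimes K_i)\otimes\mathbb Q_\ell$. For every endomorphism $\varepsilon$, the trace of $\tau\varepsilon$ is rational. Indeed, both $\tau$ and $\varepsilon$ act algebraically on the semiabelian special fibre at $x$ and on that of the dual variety. The space $V_\ell A_i$ is built from the Tate module of the first and the character group of the torus of the second [SGA7, IX]. Since the trace form is nondegenerate, $\tau$ lies in $\operatorname{End}^0(A_i\otimes K_i)$.

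The Tate module of $\operatorname{Res}_{K_i/K_i^0}(A_i\otimes K_i)$ is $V_\ell A_i\otimes\mathbb Q_\ell[H_i]$. By the last paragraph, averaging the diagonal action of $H_i$ gives a rational idempotent endomorphism, which commutes with the Galois action. Its image $B_i$ is an abelian variety over $K_i^0$ that becomes isogenous to $A_i$ over $K_i$.

The Galois group of $K_i^0$ acts on $V_\ell B_i\cong V_\ell A_i$ through the factor $U_i(1)$. So $B_i$ is semistable, with good reduction outside $S_i^0$. Apply (2.2) to a minimal variety isogenous to $B_i$, and pull it back to $K_i$. By (5.1.1) we get $h(A_i^{\min})=o(h_i)$. This contradicts $h_i=8[K_i:K]\,h(A_i^{\min})>0$.

*Case 2: $\mathfrak n_i\ne0$ for almost all $i$.* Let $e\ne0$ be the projector of $\bar V$ onto $\mathfrak n_i\bar V$ along $\bar V^{\mathfrak n_i}$. By (S), the ideal of $\mathfrak u_i$ complementary to $\mathfrak n_i$ acts trivially on $e\bar V$. So by (R) we have $e\in\bar D_i$, and the commutant of $\mathfrak n_i$ is
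$$e\bar D_i\ \oplus\ \operatorname{End}\big((1-e)\bar V\big).$$
The algebra $\mathcal C=\operatorname{End}(\bar V)^{\mathfrak n}$ lies between $\bar D_i$ and this commutant. Hence $e$ is central in $\mathcal C$, and
$$e\,\mathcal C=e\bar D_i .$$
There are only finitely many central idempotents in $\mathcal C$, so $e$ is the same for almost all $i$.

The group $G(1)$ preserves $\mathfrak n$ and fixes $e$, by (1.2). Over a large enough finite field the same is true of the arithmetic monodromy group of $X^\circ$. Thus $e\,\mathcal C$ is a direct summand of the sheaf $\operatorname{End}\bar V$ on $X^\circ$.

On $C_i$ this summand is spanned by endomorphisms, so its Frobenius eigenvalues there are roots of unity. For almost all $i$, the curve $C_i$ meets the open set where the Newton polygon is generic. By (3.2) the sheaf $e\,\mathcal C$ has finite monodromy on $X^\circ$. By Zarhin–Mori, $e\,\mathcal C\subset\bar D$. In other words,
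$$e\in\bar D,\qquad e\bar D_i=e\bar D.$$

The algebras $D\subset D_i$ are defined over $\mathbb Q$. So these two statements also hold for the conjugates of $e$ under $\operatorname{Aut}(\overline{\mathbb Q}_\ell)$. The supremum of the conjugates is a nonzero central idempotent $f$ of $D_i$, with $f\in D$ and $fD_i=fD$. It commutes with $U_i$, because $e$ does.

Let $\mathcal O\subset D$ be the endomorphism ring of the universal family, and fix $M\geq1$ with $Mf\in\mathcal O$. The image $P_i'$ of $M(1-f)$ is an admissible abelian subvariety of $P_i$ over $K$ with $r(P_i')<r$. The lattice $\operatorname{End}(P_i\otimes K_i)$ contains the orthogonal sum
$$Mf\mathcal O\ \oplus\ M\operatorname{End}(P_i'\otimes K_i)$$
with finite index. The first summand does not depend on $i$. By induction, the discriminant of the second has bounded prime-to-$p$ part. So $\Delta(P_i)$ is bounded for almost all $i$, a contradiction. ∎

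The Appendix derives (0.1) from this theorem.

*Proof of (0.2).* Pass to a fine moduli space with level $\ell$ structure. The curve then gives a surface $A$, with a polarization $\phi$ of type $(1,d)$, over a function field of gonality at most $\gamma\,|\mathrm{GL}_4(\mathbb Z/\ell)|$.

Suppose that its geometric endomorphism ring is $\mathbb Z$. Then $A$ is admissible, since abelian varieties over $k$ have complex multiplication. As $\phi$ is primitive, every isogeny $A\to A^\vee$ is a multiple of $\phi$, and so has degree divisible by $d^2$. By (0.1)(b), $d$ is bounded. ∎

(5.2) **Remarks.** (1) One may also allow simple factors of any dimension whose monodromy Lie algebra is the full symplectic algebra. They satisfy (S), and their slopes are symmetric, so the proof of (R) is unchanged.

(2) Shimura's fourfolds indicate why type 2 stops at dimension 3. We only sketch the example, which is not used above. Fix a real quadratic field in which $p$ splits. Fix a quaternion algebra over it that is split above $p$ and at exactly one real place. Infinitely many CM quadratic extensions $L$, totally split at $p$, embed in this algebra. Each gives a non-isotrivial family of fourfolds with multiplication by $L$, of signatures $(1,1)$ and $(2,0)$. These families live over Shimura curves of bounded genus with good reduction at $p$, cf. [Ca], while the discriminant of $L$ is unbounded. It is property (R) that fails for them.

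## A. Appendix.

We deduce (0.1) from (5.1). "Bounded" means bounded in terms of $p,g,\gamma$. Homomorphisms are defined over $K$, and $p$ is inverted in all groups of homomorphisms. Products and quotients of admissible varieties are admissible.

A1. **Rings.** The Galois group acts isometrically on $\operatorname{End}(A_{K^s})$ through a finite group of bounded order. The invariants and their orthogonal complement span a sublattice of bounded index. So the $\mathbb Z[1/p]$-order $\mathcal O=\operatorname{End}(A)$ also has bounded discriminant.

It follows that $\mathcal O\otimes\mathbb Q$ and its centre are unramified outside a fixed finite set of primes. By Hermite's theorem and the classification of central simple algebras, only finitely many such algebras occur. Moreover $\mathcal O$ has bounded index in a maximal order. The Jordan–Zassenhaus theorem now gives (a).

A2. **Isogenies.** Let $A'$ be isogenous to $A$. Then $\operatorname{Hom}(A,A')$ and $\operatorname{Hom}(A',A)$ are $\mathcal O$-lattices in free modules of rank one over $\mathcal O\otimes\mathbb Q$. By A1 and Jordan–Zassenhaus they contain submodules $f\mathcal O$ and $\mathcal Of'$ of bounded index.

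The trace pairing between the two lattices has bounded determinant, by A1 for $A\times A'$. On $\mathcal Of'\times f\mathcal O$ its determinant is $\operatorname{disc}(\mathcal O)$ times the norm of $f'f$ in the regular representation. Hence the prime-to-$p$ part of the reduced norm of $f'f$ to $\mathbb Q$ is bounded in each simple factor. So is the prime-to-$p$ part of $\deg f$. This is (b).

A3. **Torsion.** Let $B$ be admissible of bounded dimension, and let $\Lambda\subset B[n]$ be a Galois submodule. Multiplication by $n$ induces a map $B/\Lambda\to B$ which sends $(B/\Lambda)[n]$ onto $\Lambda$. Compose it with an isogeny $B\to B/\Lambda$ given by (b). We obtain $w\in\operatorname{End}(B)$ and a bounded integer $c_1$ with
$$c_1\Lambda\subset w(B[n])\subset\Lambda .$$

Take first $B=A$, and $n=\ell$ a prime not dividing $pc_1\operatorname{disc}(\mathcal O)$. The algebra $\mathcal O/\ell$ is semisimple, so the right ideal generated by $w$ has an idempotent generator. Its image is $\Lambda$. Hence $A[\ell]$ is semisimple.

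Next take $B=A\times A'$, and let $\Lambda$ be the graph of a Galois homomorphism $u:A[n]\to A'[n]$. Write $w=(w_1,w_2)$. Then $uw_1=w_2$ on $B[n]$, and $w_1(B[n])\supset c_1A[n]$. Factor the map $(w_1,n):B\times A\to A$ as
$$B\times A\xrightarrow{\ \pi\ }Q\xrightarrow{\ \beta\ }A,$$
where $\ker\pi$ is an abelian subvariety and $\beta$ is an isogeny. On every Tate module prime to $p$, the cokernel of $\beta$ is killed by $c_1$. So $c_1\beta^{-1}\in\operatorname{Hom}(A,Q)$.

By A1, $\operatorname{End}(B\times A)$ has bounded index $c_2$ in a maximal order. A saturated right ideal of a maximal order is generated by an idempotent. So this order contains an idempotent $\varepsilon$ with image $\ker\pi$. Then $c_2(1-\varepsilon)=s\pi$ for a homomorphism $s$ with $\pi s=c_2$.

Let $t:A\to B$ be the first component of $s\circ c_1\beta^{-1}$. Then $w_1t\equiv c_1c_2 \pmod n$, and on $A[n]$ we get
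$$c_1c_2\,u=uw_1t=w_2t .$$
This proves (c).

Finally let $u$ be an isomorphism, and let $v:A\to A'$ induce $cu$. If $n\nmid c$, then $v$ kills no point of exact order $n$, so its kernel is finite. Since $\dim A=\dim A'$, the map $v$ is an isogeny. This is (d). ∎
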